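\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{{\rm e}}
\newcommand{\rr}{{\rm r}}
\let\eps=\varepsilon
\let\wt=\widetilde
\let\ul=\underline

\title[Lack of compactness, all dimensions and exponents]
{Lack of compactness in the critical Sobolev embeddings into Orlicz spaces, all dimensions and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper describes the lack of compactness of the embedding of $W^{d/p,p}(\R^d)$ into the Orlicz space $\exp L^{p'}$, for every $d\ge1$ and every $1<p<\infty$, with neither radial symmetry nor compactness at infinity. Up to extraction, a bounded sequence splits into translations, concentrations of Moser type and a remainder whose Orlicz norm we compute exactly in the limit. The result holds in the Besov space $B^{d/\nu}_{\nu,p}$ if and only if $1<p<\infty$ and $\nu<\infty$. For the usual Sobolev energies, local or not, the profiles satisfy a sharp energy inequality, and every orthogonal family with summable norms is attained with equality. The earlier non-radial decompositions concern $p=2$ and rely on symmetrization or on the Hilbert structure. Here the large values of a function are read on its regularizations, and the sharp constants come from an average over rotations and dilations.
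\end{abstract}

\keywords{Critical Sobolev embedding, Trudinger--Moser--Adams inequality, Orlicz space, Besov space, profile decomposition.}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Critical Sobolev embeddings}\label{setting}

Let $d\ge1$, $1<p<\infty$, $p'=p/(p-1)$ and $s=d/p$. A function with $s$ derivatives in $L^p(\R^d)$ need not be bounded, but its $p'$-th power is exponentially integrable \cite{Tru,M,A}. The target spaces of this paper are the following.

\begin{defi}
Fix $1\le q<\infty$, $\kappa>0$ and a convex increasing function $\phi:\R^+\to\R^+$ such that $\phi(0)=0$ and
\begin{equation}\label{phi}
\lim_{t\to\infty}\frac{\log\phi(t)}{t^{p'}}=1,\qquad \lim_{t\to0}\frac{\phi(t)}{t^q}=\theta\in[0,\infty[\,.
\end{equation}
We denote by $\cL$ the Orlicz space with norm
$$\|u\|_{\cL}=\inf\Big\{\lambda>0;\ \int_{\R^d}\phi\Big(\frac{|u|}{\lambda}\Big)\,dx\le\kappa\Big\}.$$
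\end{defi}

The standard examples are $\e^{t^{p'}}-1$ and the functions obtained from it by removing the first terms of the exponential series. As source spaces we take
$$X=B^{d/\nu}_{\nu,p}(\R^d)\cap L^q(\R^d),\qquad 1\le\nu<\infty .$$
They increase with $\nu$ and embed in $\cL$. By a theorem of Jawerth \cite{Jaw}, if $\nu>p$ and $q\ge p$ they contain all the Triebel--Lizorkin spaces $F^s_{p,b}$, in particular the Bessel potential space $H^{s,p}$ and the Sobolev or Slobodeckij space $W^{s,p}$.

To discuss sharp constants one has to choose an energy. We write
$$E(u)=\int_{\R^d}(Tu)^p\,dx,\qquad \|u\|_W^p=\|u\|_{L^p}^p+E(u),$$
in any of the following cases:
\begin{itemize}
\item[(a)] $W=H^{s,p}$ and $Tu=|(-\Delta)^{s/2}u|$;
\item[(b)] $s$ is an integer, $W=W^{s,p}$, and $Tu=|\nabla^su|$ (Euclidean norm of the full tensor) or, if $s$ is odd, $Tu=|\nabla\Delta^{(s-1)/2}u|$;
\item[(c)] $m<s<m+1$ for an integer $m\ge0$, $W=W^{s,p}$, and
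$$Tu(x)=\Big(\int_{\R^d}\frac{|\nabla^mu(x)-\nabla^mu(y)|^p}{|x-y|^{d+(s-m)p}}\,dy\Big)^{1/p}.$$
\end{itemize}
In each case $T(\log|\cdot|)(x)=\gamma|x|^{-s}$ with $0<\gamma<\infty$. For instance $\gamma=1$ for the gradient, and $\gamma=2^{s-1}\Gamma(\frac s2)\Gamma(\frac d2)/\Gamma(\frac{d-s}2)$ in case (a). With $\omega=|\mathbb S^{d-1}|$, we set
$$c_0=\omega\gamma^p,\qquad \beta_0=d\,c_0^{1/(p-1)}.$$
For $H^1(\R^2)$ this gives $c_0=2\pi$ and $\beta_0=4\pi$.

\subsection{Developments on the lack of compactness in Orlicz spaces}

Since the work of P.-L.~Lions \cite{Lions2,Lions1}, three obstructions to compactness have been familiar: a sequence may travel to infinity, spread out, or concentrate. To describe the last one we adapt the vocabulary of \cite{BMM2}. We write $t\wedge a=\min(t,a)$.

\begin{defi}\label{ortho}
A \emph{scale} is a sequence $\ul\alpha=(\alpha_n)$ of positive numbers tending to infinity, a \emph{core} is a sequence $\ul x=(x_n)$ in $\R^d$, and a \emph{profile} is an element of
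$$\cP=\big\{\psi\in C(\R);\ \psi'\in L^p(\R),\ \psi=0\text{ on }]-\infty,0]\big\}.$$
The \emph{elementary concentration} attached to the triplet $(\ul\alpha,\ul x,\psi)$ is
\begin{equation}\label{g}
g_n(x)=\alpha_n^{1/p'}\,\psi\Big(\frac{-\log|x-x_n|}{\alpha_n}\Big).
\end{equation}
Two scales $\ul\alpha$, $\ul\beta$ are \emph{orthogonal} if $|\log(\beta_n/\alpha_n)|\to\infty$. Two couples $(\ul\alpha,\ul x)$, $(\ul\beta,\ul y)$ are \emph{comparable, with contact} $a\in[0,\infty]$, if either the scales are orthogonal and $a=0$, or
$$\ul\alpha=\ul\beta\quad\text{and}\quad \frac1{\alpha_n}\log_+\frac1{|x_n-y_n|}\longrightarrow a .$$
Two triplets are \emph{orthogonal} if their couples are comparable, with contact $a$, and one of the two profiles vanishes on $]-\infty,a[$. Two cores \emph{diverge} if their distance tends to infinity.
\end{defi}

By H\"older's inequality every profile satisfies
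\begin{equation}\label{small}
\sup_{[0,t]}|\psi|=o(t^{1/p'})\quad\text{as }t\to0\text{ and as }t\to\infty,
\end{equation}
and
\begin{equation}\label{bracket}
[\psi]:=\max_{t>0}\frac{|\psi(t)|}{t^{1/p'}}\le\|\psi'\|_{L^p}.
\end{equation}
Moser's example \cite{M} corresponds to the profile $\mathbf L(t)=t_+\wedge1$.

After treating radial functions in \cite{BMM}, Bahouri, Majdoub and Masmoudi obtained the following result, which we state in the normalization \eqref{g}.

\begin{thm}[\cite{BMM2}]\label{old}
Let $d=p=2$ and $\phi(t)=\e^{t^2}-1$. Assume that $u_n\rightharpoonup0$ in $H^1(\R^2)$, that $\limsup\|u_n\|_\cL>0$, and that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\|u_n\|_{\cL(|x|>R)}=0.
\end{equation}
Then there are pairwise orthogonal triplets such that, along a subsequence, $u_n=\sum_{j\le\ell}g_n^{(j)}+\rr_n^{(\ell)}$ with $\lim_\ell\limsup_n\|\rr_n^{(\ell)}\|_\cL=0$ and
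$$\|\nabla u_n\|_{L^2}^2=2\pi\sum_{j\le\ell}\|{\psi^{(j)}}'\|_{L^2}^2+\|\nabla\rr_n^{(\ell)}\|_{L^2}^2+o(1).$$
\end{thm}

Adimurthi and Tintarev \cite{AT} studied the same question in $H^1_0$ of a bounded planar domain, with an application to the weak continuity of the Moser functional. Ben Ayed and Zghal treated truncated exponentials \cite{BZ2} and the space $H^2_{rad}(\R^4)$ \cite{BZ1}. The most general non-radial result we know of is due to Bahouri and Perelman \cite{BP}, who extended Theorem \ref{old} to $H^N(\R^{2N})$ by Fourier analysis, still under compactness at infinity. All these works concern $p=2$. For $p\neq2$ the only decomposition known to us is for radial functions in $W^{1,d}$; see \cite{AOT} and the survey \cite{Tin}. The profile decompositions of \cite{Ge,Ja,BCG}, which are built on ordinary dilations, do not cover exponential targets.

\subsection{Main results}

Our first theorem holds for all $d$ and $p$, and its only hypothesis is boundedness.

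\begin{thm}\label{main}
Let $(u_n)$ be a bounded sequence in $X$. Up to a subsequence, there exist pairwise diverging cores $\ul y^{(j)}$, functions $w^{(j)}\in X$ with $u_n(\cdot+y_n^{(j)})\to w^{(j)}$ in $L^q_{loc}$, and pairwise orthogonal triplets $(\ul\alpha^{(j)},\ul x^{(j)},\psi^{(j)})$, $j\ge1$, with the following properties. Define $\rr_n^{(\ell)}$, for $\ell\ge0$, by
\begin{equation}\label{decomp}
u_n(x)=\sum_{j=1}^\ell w^{(j)}(x-y_n^{(j)})+\sum_{j=1}^\ell(\alpha_n^{(j)})^{1/p'}\psi^{(j)}\Big(\frac{-\log|x-x_n^{(j)}|}{\alpha_n^{(j)}}\Big)+\rr_n^{(\ell)}(x),
\end{equation}
and set
\begin{gather*}
\mu=\lim_{n\to\infty}\|u_n\|_{L^q}^q-\sum_{j\ge1}\|w^{(j)}\|_{L^q}^q\ \ge0,\\
\Phi_\ell(\lambda)=\sum_{j>\ell}\int_{\R^d}\phi\Big(\frac{|w^{(j)}|}\lambda\Big)dx+\frac{\theta\mu}{\lambda^q},\qquad
\Lambda_\ell=\inf\{\lambda>0;\ \Phi_\ell(\lambda)\le\kappa\}.
\end{gather*}
Then, for every $\ell\ge0$,
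\begin{equation}\label{exact}
\lim_{n\to\infty}\|\rr_n^{(\ell)}\|_\cL=\max\big(d^{-1/p'}[\psi^{(\ell+1)}],\ \Lambda_\ell\big),
\end{equation}
and
\begin{equation}\label{rest}
\lim_{\ell\to\infty}\lim_{n\to\infty}\|\rr_n^{(\ell)}\|_\cL=\Big(\frac{\theta\mu}\kappa\Big)^{1/q}.
\end{equation}
Some of the $w^{(j)}$ and $\psi^{(j)}$ may be null. They do not depend on $\phi$ or $\kappa$.
\end{thm}

The function \eqref{g} need not belong to $W$ when $s>1$. We therefore fix $0\le\eta_0\in\cD(]0,1[)$ with integral one, and introduce the \emph{regularized concentration}
$$\wt g_n(x)=\int_0^1g_n\big(x_n+\e^\sigma(x-x_n)\big)\,\eta_0(\sigma)\,d\sigma .$$
We shall see that $(\wt g_n)$ is bounded in $W$ and that $\wt g_n-g_n\to0$ in $L^\infty\cap\cL$. Given the terms of a decomposition, put
\begin{gather*}
\wt v_n^{(\ell)}=\sum_{j=1}^\ell\Big(w^{(j)}(\cdot-y_n^{(j)})+\wt g_n^{(j)}\Big),\qquad \wt\rr_n^{(\ell)}=u_n-\wt v_n^{(\ell)},\\
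E_\ell=\sum_{j=1}^\ell\Big(E(w^{(j)})+c_0\|{\psi^{(j)}}'\|_{L^p}^p\Big),\qquad E_\infty=\lim_{\ell\to\infty}E_\ell .
\end{gather*}

\begin{thm}\label{energy}
Let $q\ge p$, and let $W$ and $E$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}.

\noindent{\rm(i)} If $(u_n)$ is bounded in $W$, the decomposition of Theorem \ref{main} satisfies, for all $\ell\ge1$ and $\lambda\in\R$,
\begin{equation}\label{BJ}
\liminf_{n\to\infty}E\big(\wt v_n^{(\ell)}+\lambda\wt\rr_n^{(\ell)}\big)\ \ge\ \lim_{n\to\infty}E\big(\wt v_n^{(\ell)}\big)=E_\ell .
\end{equation}
In particular
\begin{equation}\label{bessel}
\sum_{j\ge1}E(w^{(j)})+c_0\sum_{j\ge1}\|{\psi^{(j)}}'\|_{L^p}^p\le\liminf_{n\to\infty}E(u_n).
\end{equation}
If $p=2$, then $E(u_n)=E_\ell+E(\wt\rr_n^{(\ell)})+o(1)$. For every $p$, if $E(u_n)\to E_\infty$, then $\lim_\ell\limsup_nE(\wt\rr_n^{(\ell)})=0$.

\noindent{\rm(ii)} Conversely, take any pairwise diverging cores $\ul y^{(j)}$, any $w^{(j)}\in W$ and any pairwise orthogonal triplets, with $\sum_j(\|w^{(j)}\|_W^p+\|{\psi^{(j)}}'\|_{L^p}^p)<\infty$. Then there is a bounded sequence $(u_n)$ in $W$ such that $E(u_n)\to E_\infty$ and $\lim_\ell\limsup_n\|\wt\rr_n^{(\ell)}\|_W=0$.
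\end{thm}

\begin{rems}\quad\\
\noindent$\bullet$ Theorems \ref{main} and \ref{energy} contain Theorem \ref{old}. Its hypotheses give $u_n\to0$ in $L^2$, so that $w^{(j)}=0$ and $\mu=0$, and for the gradient energy one has $E(\wt g_n-g_n)\to0$. The cores carrying a nonzero profile are bounded, by \eqref{tight}, \eqref{branch} and Proposition \ref{level}(ii), so that our notion of orthogonality reduces to that of \cite{BMM2}.\\
\noindent$\bullet$ Without compactness at infinity, concentrations alone cannot describe the sequence, as noted in \cite{BMM2,BP}. Formula \eqref{rest} identifies what is missing: the translations, and the single number $\mu$, which is produced by spreading sequences such as $n^{-d/q}\zeta(x/n)$ with $\zeta\in\cD$. The limit \eqref{rest} is zero when $(u_n)$ is compact at infinity in $L^q$. It is zero for every bounded sequence when $\phi(t)=o(t^q)$ at the origin, for example for $H^1(\R^2)$ and $\phi(t)=\e^{t^2}-1-t^2$.\\
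\noindent$\bullet$ The range of exponents is optimal: Theorem \ref{main} fails for $\nu=\infty$, for $p=1$ and for $p=\infty$. The energy identity fails for each $p\ne2$, and \eqref{BJ} is its substitute. In the setting of Theorem \ref{energy} the remainder is also small in the Lorentz--Zygmund spaces lying strictly between the Brezis--Wainger space and $\exp L^{p'}$, but not in the former. All this is proved in Appendix A.\\
\noindent$\bullet$ If $(u_n)$ is bounded in $W$ and tends to $0$ in $L^q$, then \eqref{bracket}, \eqref{exact} and \eqref{bessel} give a rate of convergence:
$$\sum_{\ell\ge0}\ \lim_{n\to\infty}\|\rr_n^{(\ell)}\|_\cL^p\le\beta_0^{1-p}\liminf_{n\to\infty}E(u_n).$$
The constant is attained by the regularized Moser example. In $H^1(\R^2)$ it equals $1/(4\pi)$.\\
\noindent$\bullet$ The number $\beta_0$ is the exponent of the sharp inequalities of Moser \cite{M}, Adams \cite{A}, Martinazzi \cite{Mar}, Shafrir and Spector \cite{SS} and, in case (c) with $s<1$, Le and Wei \cite{LW}. We do not use these inequalities, and we do not address the boundedness of the exponential functional at $\beta=\beta_0$.
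\end{rems}

The next statement extends to all $d$ and $p$ the theorem of Adimurthi and Tintarev \cite{AT} on the Moser functional in the plane.

\begin{cor}\label{moser}
Let $u_n\rightharpoonup u$ in $W$ with $E(u_n)\le1$, and let $\Omega$ be a bounded open set. Up to a subsequence, one of the following holds.
\begin{enumerate}
\item For some $\beta>\beta_0$ the sequence $\e^{\beta|u_n|^{p'}}$ is bounded in $L^1(\Omega)$, and hence $\e^{\beta_0|u_n|^{p'}}\to\e^{\beta_0|u|^{p'}}$ in $L^1(\Omega)$.
\item $E(u_n-z\wt f_n)\to0$, where $\wt f_n$ is a regularized concentration with profile $\mathbf L$ and $z$ is a constant with $|z|=c_0^{-1/p}$.
\end{enumerate}
\end{cor}

Finally, the Orlicz norm of a sum of concentrations was computed in \cite{BMM2} for orthogonal scales, and the formula was shown there to fail for equal scales. The general formula is as follows.

\begin{prop}\label{sum}
Consider $\ell$ triplets whose couples are pairwise comparable, with contacts $a_{ij}$ and $a_{jj}=\infty$. Then
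$$\lim_{n\to\infty}\Big\|\sum_{j=1}^\ell g_n^{(j)}\Big\|_\cL=d^{-1/p'}\max_{1\le j\le\ell}\ \max_{t>0}\ \frac1{t^{1/p'}}\Big|\sum_{i=1}^\ell\psi^{(i)}(t\wedge a_{ij})\Big| .$$
\end{prop}

\subsection{Layout of the paper}

Theorem \ref{main} is proved in Section \ref{secmain}, and Theorem \ref{energy} and Corollary \ref{moser} in Section \ref{secenergy}. Appendix A contains the examples showing optimality, Appendix B the proof of Proposition \ref{sum}, and Appendix C the facts on Besov spaces that we need.

We write $A\lesssim B$ when $A\le CB$ with a constant independent of $n$ and of the running variables. Subsequences are not relabeled, and $|\cdot|$ applied to a set is its Lebesgue measure.

\section{Proof of the main theorem}\label{secmain}

\subsection{Strategy of the proof}

Fix $\chi\in\mathcal S(\R^d)$ with $\widehat\chi$ compactly supported and equal to one near the origin, and set
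$$S_\tau v=\e^{d\tau}\chi(\e^\tau\cdot)*v,\qquad\tau\in\R .$$
We first show that the large values of $v$ are governed by $\|S_\tau v\|_{L^\infty}$, up to a bounded error. A scale and a core are then found at once by maximizing $\tau^{-1/p'}|S_\tau u_n(x)|$, and the profile is the rescaled limit of $\tau\mapsto S_\tau u_n(x_n)$. The iteration converges because distinct profiles occupy disjoint regions of the variables $(\tau,x)$; no decrease of the energy of the remainders is needed. Translations are extracted separately.

Several ideas are borrowed. The comparison of a function with its averages is used in the plane in \cite{AT}, the logarithmic frequency variable is the point of view of \cite{BP}, and the successive extraction of a largest profile is the scheme of \cite{Ge}. Subsection \ref{transl} is a form of the classical argument of \cite{Lions2}.

Since $X$ increases with $\nu$, we assume from now on that
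$$\nu>\max(p,q,dp').$$
The limits $w^{(j)}$ belong to the original space by the Fatou property of Besov and Lebesgue spaces. As $0<d/\nu<1$, the space $X$ embeds in $Y=B^{d/\nu}_{\nu,\infty}$, which we endow with the norm
$$\|v\|_Y=\|v\|_{L^\nu}+\sup_{h\ne0}|h|^{-d/\nu}\|v(\cdot+h)-v\|_{L^\nu}.$$
The following standard estimates, valid for all $\tau\in\R$, are proved in Appendix C. For $v\in Y$,
\begin{gather}
\|v-S_\tau v\|_{L^\nu}\lesssim\e^{-d\tau/\nu}\|v\|_Y,\label{Y1}\\
\|S_\tau v\|_{L^\infty}\lesssim\e^{d\tau/\nu}\|v\|_Y,\qquad\|\nabla S_\tau v\|_{L^\infty}\lesssim\e^\tau\|v\|_Y.\label{Y2}
\end{gather}
For $u\in X$, set $h_u(\tau)=\e^{d\tau/\nu}\|\partial_\tau S_\tau u\|_{L^\nu}$. If the points $z_i$ are at mutual distances at least $\e^{-\tau}$, then
\begin{equation}\label{PP}
\Big(\sum_i|\partial_\tau S_\tau u(z_i)|^\nu\Big)^{1/\nu}\lesssim h_u(\tau),\qquad\|h_u\|_{L^p(\R)}\lesssim\|u\|_X,
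\end{equation}
with constants independent of the points and of their number.

\subsection{Large values and traces}

From \eqref{Y1} and \eqref{Y2} we get, for all $x\in\R^d$ and $\tau\in\R$,
\begin{equation}\label{bmo}
\frac1{|B(x,\e^{-\tau})|}\int_{B(x,\e^{-\tau})}|v(z)-S_\tau v(x)|\,dz\lesssim\|v\|_Y .
\end{equation}
Chebyshev's inequality, applied to \eqref{Y1} and to \eqref{bmo}, provides a constant $C_0$ such that
\begin{gather}
\big|\{|v|>\|S_\tau v\|_{L^\infty}+C_0\|v\|_Y\}\big|\le\e^{-d\tau},\label{up}\\
\big|\{|v|\ge|S_\tau v(x)|-C_0\|v\|_Y\}\cap B(x,\e^{-\tau})\big|\ge\tfrac12|B(x,\e^{-\tau})|.\label{low}
\end{gather}

\begin{defi}
For a bounded sequence $v=(v_n)$ in $Y$, set
$$A(v)=\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{\tau\ge R}\ \tau^{-1/p'}\|S_\tau v_n\|_{L^\infty}.$$
We say that $v$ has \emph{trace} $\Psi\in\cP$ along the couple $(\ul\alpha,\ul x)$ if
$$\alpha_n^{-1/p'}S_{\alpha_nt}v_n(x_n)\longrightarrow\Psi(t)\quad\text{locally uniformly in }t\in\R .$$
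\end{defi}

For $t\le0$ the convergence is automatic by \eqref{Y2}. Traces are linear in $v$. The quantity $A$ is subadditive and does not increase under extraction.

\begin{prop}\label{level}
Let $v=(v_n)$ be bounded in $Y$.

\noindent{\rm(i)} If $\lambda>d^{-1/p'}A(v)$, then
$$\lim_{M\to\infty}\limsup_{n\to\infty}\int_{\{|v_n|>M\}}\phi\Big(\frac{|v_n|}\lambda\Big)dx=0.$$
{\rm(ii)} If $v$ has trace $\Psi$ along $(\ul\alpha,\ul x)$, then $[\Psi]\le A(v)$, and for $0<\lambda<d^{-1/p'}[\Psi]$,
$$\int_{B(x_n,1)}\phi\Big(\frac{|v_n|}\lambda\Big)dx\longrightarrow\infty .$$
\end{prop}

\begin{proof}
(i) Choose $A'$ with $A(v)<A'<d^{1/p'}\lambda$. There are $R$ and $n_0$ such that $\|S_\tau v_n\|_{L^\infty}+C_0\|v_n\|_Y\le A'\tau^{1/p'}$ for $\tau\ge R$ and $n\ge n_0$. By \eqref{up},
$$|\{|v_n|>k\}|\le\e^{-d(k/A')^{p'}}\qquad\text{for }k\ge A'R^{1/p'},\ n\ge n_0 .$$
For a large integer $M$ and $n\ge n_0$, the integral is thus at most
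$$\sum_{k\ge M}\phi\Big(\frac{k+1}\lambda\Big)\e^{-d(k/A')^{p'}},$$
which by \eqref{phi} is the tail of a convergent series.

(ii) The first assertion follows from the definitions. Let $t_0$ realize the maximum in \eqref{bracket} for $\Psi$. By \eqref{low}, $|v_n|\ge([\Psi]-o(1))(\alpha_nt_0)^{1/p'}$ on half of the ball $B(x_n,\e^{-\alpha_nt_0})$. The integral is therefore at least $\exp\big(\alpha_nt_0\{([\Psi]/\lambda)^{p'}-d-o(1)\}\big)$, which tends to infinity.
\end{proof}

\begin{lem}\label{trace}
{\rm(i)} Let $u=(u_n)$ be bounded in $X$. Then $A(u)<\infty$, and along any given couple a subsequence has a trace $\Psi$. Moreover the functions $U_n(t)=\alpha_n^{-1/p'}S_{\alpha_nt}u_n(x_n)$ satisfy $U_n'\rightharpoonup\Psi'$ in $L^p(\R)$.

\noindent{\rm(ii)} If $w\in X$, any sequence of translates of $w$ has $A=0$, and has trace zero along every couple.

\noindent{\rm(iii)} If a bounded sequence in $Y$ has traces along two couples with contact $a$, these traces coincide on $]-\infty,a[$.
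\end{lem}

\begin{proof}
By \eqref{PP} with a single point, for $w\in X$ and $0\le R\le\tau$,
$$\|S_\tau w\|_{L^\infty}\le\|S_Rw\|_{L^\infty}+C\tau^{1/p'}\|h_w\|_{L^p(R,\infty)}.$$
Taking $R=0$ gives $A(u)<\infty$. Taking $R$ large gives $\|S_\tau w\|_{L^\infty}=o(\tau^{1/p'})$, whence (ii). Next, $U_n(0)\to0$ and $|U_n'(t)|\lesssim\alpha_n^{1/p}h_{u_n}(\alpha_nt)$, so that $U_n'$ is bounded in $L^p(\R)$. Ascoli's theorem completes the proof of (i).

For (iii), let $0<t<a$. The two scales are equal, and the two cores are at distance at most $\e^{-\alpha_nt}$ for large $n$. By \eqref{Y2}, the values of $S_{\alpha_nt}v_n$ at these two points differ by $O(1)$.
\end{proof}

\subsection{Traces of the elementary concentrations}

\begin{lem}\label{elem}
The sequence $g=(g_n)$ defined by \eqref{g} is bounded in $Y$, tends to zero in $L^\rho$ for all $1\le\rho<\infty$, and satisfies $A(g)\le[\psi]$. Along a couple $(\ul\beta,\ul y)$ having contact $a$ with $(\ul\alpha,\ul x)$, it has trace $t\mapsto\psi(t\wedge a)$.
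\end{lem}

\begin{proof}
We may take $x_n=0$. We have $|g_n(x)|\le[\psi](\log_+\frac1{|x|})^{1/p'}$, and $g_n(x)\to0$ for $x\ne0$ by \eqref{small}. Dominated convergence gives the assertion on $L^\rho$.

Write $g_n(x)=G_n(-\log|x|)$ with $G_n(\tau)=\alpha_n^{1/p'}\psi(\tau/\alpha_n)$. Since $\|G_n'\|_{L^p}=\|\psi'\|_{L^p}$,
\begin{equation}\label{holder}
|G_n(\tau)-G_n(\sigma)|\le\|\psi'\|_{L^p}|\tau-\sigma|^{1/p'} .
\end{equation}
Hence, $e_1$ being the first vector of the canonical basis,
$$\|g_n(\cdot+h)-g_n\|_{L^\nu}^\nu\le\|\psi'\|_{L^p}^\nu\,|h|^d\int_{\R^d}\Big|\log\frac{|x+e_1|}{|x|}\Big|^{\nu/p'}dx .$$
The integral is finite because $\nu>dp'$, so that $g$ is bounded in $Y$.

For all $z,Z\in\R^d$ one has
$$\Big|\log\frac{|Z-z|}{\max(1,|Z|)}\Big|\le\log(1+|z|)+\log_+\frac1{|Z-z|}\,.$$
Apply this with $Z=\e^\tau y$ in the formula $S_\tau g_n(y)=\int\chi(z)g_n(y-\e^{-\tau}z)\,dz$. By \eqref{holder} we obtain, uniformly in $n$, $y$ and $\tau\ge0$,
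$$\Big|S_\tau g_n(y)-G_n\Big(\tau\wedge\log_+\frac1{|y|}\Big)\Big|\lesssim\|\psi'\|_{L^p}.$$
This gives $A(g)\le[\psi]$, and gives the trace when $\ul\beta=\ul\alpha$. If the scales are orthogonal, put $k_n=\beta_n/\alpha_n$. For $0\le t\le R$,
$$\beta_n^{-1/p'}|S_{\beta_nt}g_n(y_n)|\le k_n^{-1/p'}\sup_{[0,k_nR]}|\psi|+o(1),$$
which tends to zero by \eqref{small}.
\end{proof}

\subsection{Extraction of the scales, cores and profiles}\label{extraction}

We use the notation $\rho_n^{(\ell)}=u_n-\sum_{j\le\ell}g_n^{(j)}$, and we call $(\ul\alpha^{(j)},\ul x^{(j)})$ the $j$-th couple.

\begin{prop}\label{extract}
Let $(u_n)$ be bounded in $X$. Up to a subsequence, there exist pairwise orthogonal triplets such that for every $\ell\ge0$:
\begin{enumerate}
\item $\rho^{(\ell)}$ has trace zero along each of the first $\ell$ couples;
\item $\rho^{(\ell)}$ has trace $\psi^{(\ell+1)}$ along the next couple, and $A(\rho^{(\ell)})=[\psi^{(\ell+1)}]$.
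\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\ell$ triplets have been found and that (1) holds, and let $j=\ell+1$. The number $A=A(\rho^{(\ell)})$ is finite by Lemmas \ref{trace} and \ref{elem}. By its definition there are, along a subsequence, numbers $\tau_n\to\infty$ and points $x_n^{(j)}$ such that
$$\tau_n^{-1/p'}\big|S_{\tau_n}\rho_n^{(\ell)}(x_n^{(j)})\big|\longrightarrow A .$$
After extraction there are two possibilities. If $\tau_n/\alpha_n^{(i)}\to t_0\in\,]0,\infty[$ for some $i<j$, we take $\ul\alpha^{(j)}=\ul\alpha^{(i)}$. If $(\tau_n)$ is orthogonal to all the previous scales, we take $\alpha_n^{(j)}=\tau_n$ and $t_0=1$. Extracting again, we may assume that the new couple has a contact $a_{ij}$ with the $i$-th one for each $i<j$, and that $u$ has a trace $\Psi^{(j)}$ along it. By Lemma \ref{elem}, $\rho^{(\ell)}$ then has the trace
$$\psi^{(j)}(t):=\Psi^{(j)}(t)-\sum_{i<j}\psi^{(i)}(t\wedge a_{ij}),$$
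which belongs to $\cP$. Locally uniform convergence gives $|\psi^{(j)}(t_0)|=At_0^{1/p'}$. In view of Proposition \ref{level}(ii), property (2) holds along the present subsequence and along all further ones.

Let $b_j=\max_{i<j}a_{ij}$, with $b_1=0$. By (1), Lemma \ref{trace}(iii) and the definition of $\psi^{(j)}$,
\begin{equation}\label{branch}
\psi^{(j)}=0\ \text{ on }]-\infty,b_j[,\qquad{\psi^{(j)}}'={\Psi^{(j)}}'\ \text{ on }]b_j,\infty[ .
\end{equation}
The new triplet is therefore orthogonal to the previous ones. The trace of $g^{(j)}$ along the $i$-th couple is $\psi^{(j)}(\cdot\wedge a_{ij})=0$ for $i<j$, and it is $\psi^{(j)}$ for $i=j$. Thus (1) holds for $\rho^{(j)}$. A diagonal extraction ends the proof.
\end{proof}

\subsection{Convergence of the iteration}

\begin{lem}\label{converge}
The profiles constructed above satisfy
$$\Big(\sum_{j\ge1}\|{\psi^{(j)}}'\|_{L^p}^\nu\Big)^{1/\nu}\lesssim\sup_n\|u_n\|_X .$$
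In particular $[\psi^{(j)}]\to0$.
\end{lem}

\begin{proof}
Fix $\ell$ and $\eps>0$. For $j\le\ell$, let $I_j=[b_j+\eps,1/\eps]$, which may be empty, and let $U_n^{(j)}$ be the function of Lemma \ref{trace}(i) for the $j$-th couple. Divide $\{1,\dots,\ell\}$ into classes of indices sharing the same scale.

Let $J$ be such a class, with scale $\ul\alpha$. If $i<j$ belong to $J$ and $t\in I_j$, then $t\ge a_{ij}+\eps$. Hence $|x_n^{(i)}-x_n^{(j)}|\ge\e^{-\alpha_nt}$ for $n$ large, independently of $t$. By \eqref{PP},
$$\Big(\sum_{j\in J}\mathbf 1_{I_j}(t)\,|{U_n^{(j)}}'(t)|^\nu\Big)^{1/\nu}\lesssim\alpha_n^{1/p}h_{u_n}(\alpha_nt).$$
As $\nu\ge p$, Minkowski's inequality gives
$$\Big(\sum_{j\in J}\|{U_n^{(j)}}'\|_{L^p(I_j)}^\nu\Big)^{p/\nu}\lesssim\int_{\eps\alpha_n}^{\alpha_n/\eps}h_{u_n}(\tau)^p\,d\tau .$$
For large $n$ the intervals $[\eps\alpha_n,\alpha_n/\eps]$ of distinct classes are disjoint. Summing over the classes and using $p/\nu\le1$, we get
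$$\Big(\sum_{j\le\ell}\|{U_n^{(j)}}'\|_{L^p(I_j)}^\nu\Big)^{p/\nu}\lesssim\|u_n\|_X^p,$$
with a constant independent of $\ell$ and $\eps$. By \eqref{branch}, ${U_n^{(j)}}'\rightharpoonup{\psi^{(j)}}'$ in $L^p(I_j)$. It remains to let $n\to\infty$, then $\eps\to0$, then $\ell\to\infty$.
\end{proof}

\subsection{Extraction of the translations}\label{transl}

Given cores $\ul y^{(1)},\dots,\ul y^{(k)}$, with $k\ge0$, we write $\Omega_n^{k,R}=\bigcup_{j\le k}B(y_n^{(j)},R)$.

\begin{lem}\label{translation}
Up to a subsequence, there exist pairwise diverging cores $\ul y^{(j)}$ and functions $w^{(j)}\in X$ such that $u_n(\cdot+y_n^{(j)})\to w^{(j)}$ in $L^\nu_{loc}$ and, for every $\eps>0$,
\begin{equation}\label{vanish}
\lim_{k\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}\big|\{|u_n|>\eps\}\setminus\Omega_n^{k,R}\big|=0 .
\end{equation}
\end{lem}

\begin{proof}
Once $k$ cores have been chosen, let
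$$\sigma_k=\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{y\notin\Omega_n^{k,R}}\|u_n\|_{L^\nu(B(y,1))}.$$
Along a subsequence there is a core $\ul y^{(k+1)}$, diverging from the previous ones, such that the norm of $u_n$ in $L^\nu(B(y_n^{(k+1)},1))$ tends to $\sigma_k$. By the bound in $Y$ and the Kolmogorov--Riesz theorem, we may assume that $u_n(\cdot+y_n^{(k+1)})$ has a limit $w^{(k+1)}$ in $L^\nu_{loc}$. Pass to a diagonal subsequence. Since the cores diverge, $\sum_k\sigma_k^\nu\le\sup_n\|u_n\|_{L^\nu}^\nu$, so that $\sigma_k\to0$.

Fix $0<h<1$, and let $M_hu_n(y)$ be the mean of $u_n$ over $B(y,h)$. If $k$, then $R$, then $n$ are large, H\"older's inequality gives $|M_hu_n|\le\eps/2$ outside $\Omega_n^{k,R}$. Since $\|u_n-M_hu_n\|_{L^\nu}\le h^{d/\nu}\|u_n\|_Y$, the limit in \eqref{vanish} is at most $C\eps^{-\nu}h^d$. We let $h\to0$.
\end{proof}

\subsection{The Orlicz norm of the remainder}

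We apply Proposition \ref{extract} and Lemma \ref{translation}, and we assume that $\|u_n\|_{L^q}$ converges. Since the cores $\ul y^{(j)}$ diverge, $\mu\ge0$. Set $\lambda_\ell=d^{-1/p'}[\psi^{(\ell+1)}]$; by Lemma \ref{converge}, $\lambda_\ell\to0$. Fix integers $\ell,i\ge0$ and consider
$$v_n=\rho_n^{(\ell)}-\sum_{j\le i}w^{(j)}(\cdot-y_n^{(j)}).$$
We claim that
\begin{equation}\label{modular}
\lim_{n\to\infty}\int_{\R^d}\phi\Big(\frac{|v_n|}\lambda\Big)dx=
\begin{cases}\infty&\text{if }0<\lambda<\lambda_\ell,\\ \Phi_i(\lambda)<\infty&\text{if }\lambda>\lambda_\ell.\end{cases}
\end{equation}
By Lemma \ref{trace}(ii), $v$ has the same traces and the same value of $A$ as $\rho^{(\ell)}$. The first case thus follows from Proposition \ref{level}(ii).

Let $\lambda>\lambda_\ell$. As the concentrations tend to zero in $L^q$, the sequence $v_n(\cdot+y_n^{(j)})$ converges in $L^q_{loc}$, to $0$ if $j\le i$ and to $w^{(j)}$ if $j>i$. Also
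$$\lim_{R\to\infty}\limsup_{n\to\infty}\|v_n-u_n\|_{L^q(\R^d\setminus\Omega_n^{i,R})}=0 .$$
Consequently $v_n$ satisfies \eqref{vanish}, and
\begin{equation}\label{mass}
\|v_n\|_{L^q}^q\longrightarrow\mu+\sum_{j>i}\|w^{(j)}\|_{L^q}^q .
\end{equation}
We have $\phi(t/\lambda)\le C_Mt^q$ on $[0,M]$. By Proposition \ref{level}(i), the integrals in \eqref{modular} are therefore bounded for large $n$, and Fatou's lemma gives $\Phi_i(\lambda)<\infty$.

Put $F(t)=\phi(t/\lambda)-\theta(t/\lambda)^q$. Then $F(t)=o(t^q)$ at zero, and $|F(t)|\le\phi(t/\lambda)$ for large $t$. Proposition \ref{level}(i) and Vitali's theorem yield
$$\int_{\Omega_n^{k,R}}F(|v_n|)\,dx\longrightarrow\sum_{i<j\le k}\int_{B(0,R)}F(|w^{(j)}|)\,dx .$$
For $M$ large, the integral of $|F(|v_n|)|$ outside $\Omega_n^{k,R}$ is at most
$$\|v_n\|_{L^q}^q\sup_{t\le\eps}\frac{|F(t)|}{t^q}+\big|\{|v_n|>\eps\}\setminus\Omega_n^{k,R}\big|\sup_{[0,M]}|F|+\int_{\{|v_n|>M\}}\phi\Big(\frac{|v_n|}\lambda\Big)dx .$$
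The upper limit of this expression is made arbitrarily small by choosing first $\eps$ and $M$, then $k$ and $R$. Hence $\int F(|v_n|)\to\sum_{j>i}\int F(|w^{(j)}|)$. Together with \eqref{mass}, this proves \eqref{modular}.

Now take $i=\ell$, so that $v_n=\rr_n^{(\ell)}$. By convexity of $\phi$, the function $\lambda\Phi_\ell(\lambda)$ is nonincreasing. The limit in \eqref{modular} is therefore less than $\kappa$ when $\lambda>\max(\lambda_\ell,\Lambda_\ell)$. It exceeds $\kappa$ when $\lambda<\max(\lambda_\ell,\Lambda_\ell)$ and $\lambda\ne\lambda_\ell$. This proves \eqref{exact}.

Finally take $i=0$ and let $\ell\to\infty$. We see that $\Phi_0(\lambda)<\infty$ for all $\lambda>0$. Thus $\Phi_\ell(\lambda)$ decreases to $\theta\mu\lambda^{-q}$, and $\Lambda_\ell\to(\theta\mu/\kappa)^{1/q}$. This gives \eqref{rest} and completes the proof of Theorem \ref{main}.\qed

\section{Proof of the energy estimates}\label{secenergy}

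\subsection{Functions of the logarithm}

In each of the cases (a), (b), (c), $Tu(x)$ is the norm of a quantity $Ku(x)$ that is linear in $u$. Moreover $E(u)^{1/p}$ is the norm of $Ku$ in a Lebesgue space $L^p$ of functions with values in a Euclidean space; in case (c) these are functions of $(x,y)$. We also have
\begin{equation}\label{cov}
T\big(u(z+\lambda O\,\cdot)\big)(x)=\lambda^s(Tu)(z+\lambda Ox),\qquad z\in\R^d,\ \lambda>0,\ O\in O(d).
\end{equation}

\begin{lem}\label{point}
There is $\delta>0$ with the following property. Let $G$ be smooth, with bounded derivatives of every order $k\ge1$, and let $v(x)=G(-\log|x|)$. Then
$$Tv(e_1)\lesssim N(G):=\max_{1\le k\le2d+1}\ \sup_{\tau\in\R}\ \e^{-\delta|\tau|}|G^{(k)}(\tau)| .$$
\end{lem}

\begin{proof}
Take $0<\delta<s$, and $\delta<s-m$ in case (c). Adding a constant to $v$ does not change $Tv$, so we may assume $G(0)=0$. Then
$$|\nabla^kv(y)|\lesssim N(G)\,|y|^{-k}\max(|y|,|y|^{-1})^\delta,\qquad0\le k\le2d+1 .$$
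This settles case (b). In case (c), the integral defining $Tv(e_1)$ is controlled near $y=e_1$ because $s-m<1$, near $0$ because $(m+\delta)p<d$, and at infinity because $\delta<s-m$.

In case (a), $(-\Delta)^{s/2}v$ is defined by duality, since $(1+|y|)^{-d-s}v$ is integrable. Let $\zeta\in\cD(B(e_1,\frac12))$ equal one near $e_1$. As $s<d$, the Fourier inversion formula bounds $(-\Delta)^{s/2}(\zeta v)$ by $C\|\zeta v\|_{C^{2d+1}}$. Away from the origin the kernel of $(-\Delta)^{s/2}$ is a multiple of $|x|^{-d-s}$. The contribution of $(1-\zeta)v$ at $e_1$ is thus at most $C\int|v|(1+|y|)^{-d-s}dy\lesssim N(G)$.
\end{proof}

Let $\alpha\ge1$ and $v(x)=\alpha^{1/p'}\Xi(-\log|x|/\alpha)$, where $\Xi$ is smooth with bounded derivatives of every order $k\ge1$. The function $Tv$ is radial. We define the \emph{density} of $v$ at the scale $\alpha$ by
$$\Theta(t)=\alpha^{1/p}|x|^s\,Tv(x)\quad\text{for }|x|=\e^{-\alpha t}.$$
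Since $sp=d$, for every Borel set $I\subset\R$,
\begin{equation}\label{polar}
\int_{\{-\log|x|/\alpha\in I\}}(Tv)^p\,dx=\omega\int_I\Theta^p\,dt .
\end{equation}
By \eqref{cov}, $\Theta(t)$ is the value at $e_1$ of $T\big(G(-\log|\cdot|)\big)$, where $G(\tau)=\alpha\,\Xi(t+\tau/\alpha)$. Lemma \ref{point}, applied to $G(\tau)-\Xi'(t)\tau$, gives
\begin{equation}\label{taylor}
\sup_{t\in\R}\big|\Theta(t)-\gamma|\Xi'(t)|\big|\lesssim\frac1\alpha\max_{2\le k\le2d+1}\|\Xi^{(k)}\|_{L^\infty}.
\end{equation}

\subsection{The energy of one concentration}

For a couple $(\ul\alpha,\ul x)$ and $I\subset\R$, we set
$$\cC_n(I)=\{x\in\R^d;\ -\log|x-x_n|/\alpha_n\in I\}.$$

\begin{lem}\label{one}
The regularized concentration $(\wt g_n)$ is bounded in $W$, and $\wt g_n-g_n\to0$ in $L^\infty\cap\cL$. For every Borel set $I\subset\R$,
$$\int_{\cC_n(I)}(T\wt g_n)^p\,dx\longrightarrow c_0\int_I|\psi'|^p\,dt .$$
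\end{lem}

\begin{proof}
Take $x_n=0$. With $G_n$ as in \eqref{holder}, we have $\wt g_n(x)=(G_n*\eta_0)(-\log|x|)$. Both $g_n$ and $\wt g_n$ are supported in the unit ball. Their difference is bounded by the supremum of $\|\psi'\|_{L^p(J)}$ over the intervals $J$ of length $1/\alpha_n$. It therefore tends to zero in $L^\infty\cap\cL$.

Suppose first that $\psi'\in\cD(]0,\infty[)$, so that $\wt g_n\in\cD(\R^d)$. For $k\ge1$ we have $|(G_n*\eta_0)^{(k)}(\tau)|\le C_k\int_{\tau-1}^\tau|G_n'|$. Lemma \ref{point} and \eqref{cov} give
$$|x|^s\,T\wt g_n(x)\lesssim\big(\e^{-\delta|\cdot|}*|G_n'|\big)(-\log|x|).$$
By Young's inequality and the bound $|\wt g_n(x)|\le[\psi](\log_+\frac1{|x|})^{1/p'}$,
\begin{equation}\label{unif}
\|\wt g_n\|_W\le C\|\psi'\|_{L^p},
\end{equation}
with $C$ independent of $n$ and $\psi$. By linearity and density, \eqref{unif} holds for every $\psi\in\cP$, and it suffices to prove the last assertion for $\psi'\in\cD(]0,\infty[)$.

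In that case $\wt g_n(x)=\alpha_n^{1/p'}\Xi_n(-\log|x|/\alpha_n)$, where $\Xi_n'\to\psi'$ in $\cD(\R)$. By \eqref{taylor}, the densities $\Theta_n$ converge uniformly to $\gamma|\psi'|$. Since the $\Xi_n'$ are supported in a fixed compact set, Lemma \ref{point} also gives $\Theta_n(t)\lesssim\e^{-\delta|t|}$. We conclude by \eqref{polar} and dominated convergence.
\end{proof}

The next lemma shows that no sequence with a given trace has less energy than the regularized concentration.

\begin{lem}\label{lower}
Let $(z_n)$ be bounded in $W$, with trace $\Psi$ along $(\ul\alpha,\ul x)$. For every compact interval $[a,b]$,
$$\liminf_{n\to\infty}\int_{\cC_n([a,b])}(Tz_n)^p\,dx\ge c_0\int_a^b|\Psi'|^p\,dt .$$
\end{lem}

\begin{proof}
We may take $x_n=0$ and, after a perturbation tending to zero in $W$, $z_n\in\cD(\R^d)$. Let $m_n(\tau)$ be the mean of $z_n$ on the sphere $|x|=\e^{-\tau}$. By \eqref{PP}, $|S_\sigma z_n(0)-S_\tau z_n(0)|\lesssim1$ for $|\sigma-\tau|\le1$. Together with \eqref{bmo}, this gives
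$$\int_\tau^{\tau+1}|m_n(\sigma)-S_\sigma z_n(0)|\,d\sigma\lesssim1,\qquad\tau\in\R .$$
Setting $V_n(t)=\alpha_n^{-1/p'}m_n(\alpha_nt)$ and $U_n(t)=\alpha_n^{-1/p'}S_{\alpha_nt}z_n(0)$, we deduce
$$\sup_{t\in\R}\int_t^{t+1}|V_n-U_n|\lesssim\alpha_n^{-1/p'}.$$
Let $0\le\eta\in\cD(]-\eps,\eps[)$ have integral one, and put $\Xi_n=V_n*\eta$. For each $k\ge1$ we have $\Xi_n^{(k)}=U_n'*\eta^{(k-1)}+o(1)$ uniformly on $\R$. As $U_n'\rightharpoonup\Psi'$ in $L^p(\R)$, the functions $\Xi_n^{(k)}$ are bounded uniformly in $n$, and $\Xi_n'\to\Psi'*\eta$ pointwise.

Now average $z_n$ over dilations and over $O(d)$, endowed with its Haar probability measure:
$$\overline z_n(x)=\int_\R\int_{O(d)}z_n(\e^{\alpha_nt}Ox)\,dO\ \eta(t)\,dt=\alpha_n^{1/p'}\,\Xi_n\Big(\frac{-\log|x|}{\alpha_n}\Big).$$
Minkowski's inequality, \eqref{cov} and the relation $sp=d$ give
$$\int_{\cC_n([a+\eps,b-\eps])}(T\overline z_n)^p\,dx\le\int_{\cC_n([a,b])}(Tz_n)^p\,dx .$$
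By \eqref{polar} and \eqref{taylor}, the left side tends to $c_0\int_{a+\eps}^{b-\eps}|\Psi'*\eta|^p$. We let $\eps\to0$.
\end{proof}

\subsection{Separation of the terms}\label{separation}

Consider any $\ell$ pairwise orthogonal triplets, any $\ell$ pairwise diverging cores $\ul y^{(j)}$ and any functions $w^{(j)}\in W$. We show that
\begin{equation}\label{additive}
E\big(\wt v_n^{(\ell)}\big)\longrightarrow E_\ell .
\end{equation}
Discard the null profiles and let $b_j^*=\min\operatorname{supp}\psi^{(j)}$. Orthogonality means that $a_{ij}\le\max(b_i^*,b_j^*)$ for $i\ne j$. In proving \eqref{additive} or \eqref{BJ}, it suffices to argue along a further subsequence of an arbitrary subsequence. We may thus assume that the limits
$$a_{ji}^*=\lim_{n\to\infty}\frac1{\alpha_n^{(j)}}\log_+\frac1{|x_n^{(i)}-x_n^{(j)}|}\in[0,\infty],\qquad i\ne j,$$
exist. Given $\eps>0$, choose $R$ and, for each $j$, a finite union $I_j$ of disjoint compact intervals contained in $]b_j^*,\infty[\,\setminus\{a_{ji}^*;\ i\ne j\}$, such that
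$$\|{\psi^{(j)}}'\|_{L^p(\R\setminus I_j)}\le\eps,\qquad\|Tw^{(j)}\|_{L^p(|x|>R)}\le\eps .$$
Let $\cC_n^{(j)}$ be the set $\cC_n(I_j)$ for the $j$-th couple, and let
$$D_n^{(j)}=B(y_n^{(j)},R)\setminus\bigcup_i\cC_n^{(i)} .$$
Note that $|\cC_n^{(j)}|\to0$.

For large $n$, all the sets $\cC_n^{(j)}$ and $D_n^{(j)}$ are pairwise disjoint. Only the sets $\cC_n^{(j)}$ require an argument. Suppose that $\xi_n\in\cC_n^{(i)}\cap\cC_n^{(j)}$ along a subsequence, with $i\ne j$. We may assume that
$$-\log|\xi_n-x_n^{(k)}|/\alpha_n^{(k)}\longrightarrow t_k\in I_k\qquad\text{for }k=i,j .$$
If the scales are equal and $t_i=t_j$, then $a_{ij}\ge t_j>\max(b_i^*,b_j^*)$, contrary to orthogonality. Otherwise, after a further extraction and possibly an exchange of $i$ and $j$, we have $|\xi_n-x_n^{(i)}|=o(|\xi_n-x_n^{(j)}|)$. Then $a_{ji}^*=t_j$, contrary to the choice of $I_j$.

By Lemma \ref{one}, the $L^p$ norm of $T\wt g_n^{(j)}$ outside $\cC_n^{(j)}$ is at most $c_0^{1/p}\eps+o(1)$. That of $Tw^{(j)}(\cdot-y_n^{(j)})$ outside $D_n^{(j)}$ is at most $\eps+o(1)$. Since $T$ is subadditive, $T\wt v_n^{(\ell)}$ differs in $L^p$ by at most $C\ell\eps+o(1)$ from
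$$\sum_j\mathbf 1_{\cC_n^{(j)}}T\wt g_n^{(j)}+\sum_j\mathbf 1_{D_n^{(j)}}Tw^{(j)}(\cdot-y_n^{(j)}).$$
These terms have disjoint supports, so Lemma \ref{one} gives \eqref{additive} as $\eps\to0$.

\subsection{Proof of Theorem \ref{energy}}

(i) The functions $w^{(j)}$ belong to $W$, being weak limits of translates of $u_n$. The sequence $z_n=\wt v_n^{(\ell)}+\lambda\wt\rr_n^{(\ell)}$ is bounded in $W$. We estimate its energy on the sets of Subsection \ref{separation}.

By Proposition \ref{extract}(1) and Lemmas \ref{trace}(ii) and \ref{one}, $\wt\rr^{(\ell)}$ has trace zero along the $j$-th couple for $j\le\ell$. The trace of $z$ along this couple is therefore
$$\psi^{(j)}(t)+\sum_{i\le\ell,\ i\ne j}\psi^{(i)}(t\wedge a_{ij}).$$
By orthogonality, each term of the last sum is constant on $]b_j^*,\infty[$. Lemma \ref{lower} yields
$$\liminf_{n\to\infty}\int_{\cC_n^{(j)}}(Tz_n)^p\,dx\ge c_0\int_{I_j}|{\psi^{(j)}}'|^p\,dt .$$
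On the other hand $z_n(\cdot+y_n^{(j)})\rightharpoonup w^{(j)}$ in $W$ for $j\le\ell$, and the indicator function of $D_n^{(j)}-y_n^{(j)}$ tends in measure to that of $B(0,R)$. Its product with $Kz_n(\cdot+y_n^{(j)})$ thus converges weakly to $\mathbf 1_{B(0,R)}Kw^{(j)}$, and
$$\liminf_{n\to\infty}\int_{D_n^{(j)}}(Tz_n)^p\,dx\ge\int_{B(0,R)}(Tw^{(j)})^p\,dx .$$
Adding these inequalities, letting $\eps\to0$ and recalling \eqref{additive}, we obtain \eqref{BJ}. The choice $\lambda=1$ gives \eqref{bessel}.

If $p=2$, the energy is a quadratic form. Let $\pi_n$ be the associated real scalar product of $\wt v_n^{(\ell)}$ and $\wt\rr_n^{(\ell)}$. By \eqref{BJ}, $\liminf_n2\lambda\pi_n\ge-C\lambda^2$ for all real $\lambda$. Hence $\pi_n\to0$, which is the energy identity.

Suppose now that $E(u_n)\to E_\infty$, with $p$ arbitrary. We have $E(\wt v_n^{(\ell)})\to E_\ell\le E_\infty$, and \eqref{BJ} with $\lambda=\frac12$ gives
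$$\liminf_{n\to\infty}E\Big(\frac{u_n+\wt v_n^{(\ell)}}2\Big)\ge E_\ell .$$
Since $E_\ell\to E_\infty$, the uniform convexity of $L^p$ implies that $\limsup_nE(\wt\rr_n^{(\ell)})\to0$.

(ii) The regularized concentrations tend to zero in $L^p$. By \eqref{additive}, for $0\le\ell\le L$ we have $E(\wt v_n^{(L)})\to E_L$ and
$$\|\wt v_n^{(L)}-\wt v_n^{(\ell)}\|_W^p\longrightarrow\sum_{\ell<j\le L}\Big(\|w^{(j)}\|_W^p+c_0\|{\psi^{(j)}}'\|_{L^p}^p\Big).$$
Choose $L(n)\to\infty$ so slowly that, for $n$ large, $L=L(n)$ and all $\ell\le L$, these quantities are within $1/L$ of their limits. Then $u_n=\wt v_n^{(L(n))}$ has the required properties.\qed

\subsection{Proof of Corollary \ref{moser}}

Decompose $(u_n)$. By \eqref{bracket} and \eqref{bessel},
$$A\big((u_n)\big)=[\psi^{(1)}]\le\|{\psi^{(1)}}'\|_{L^p}\le c_0^{-1/p}.$$
Suppose that $[\psi^{(1)}]<c_0^{-1/p}$. Proposition \ref{level}(i) uses only the behavior of $\phi$ at infinity. It shows that $\int_\Omega\e^{\beta|u_n|^{p'}}$ is bounded for large $n$ whenever $\beta[\psi^{(1)}]^{p'}<d$, and this allows some $\beta>\beta_0$. Since $u_n\to u$ in measure on $\Omega$, Vitali's theorem gives alternative (1).

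Otherwise equality holds in H\"older's inequality \eqref{bracket}, at some point $t_0>0$. Then $\psi^{(1)}(t)=z\,t_0^{1/p'}\mathbf L(t/t_0)$ with $|z|=c_0^{-1/p}$, and $g_n^{(1)}$ is $z$ times the concentration with profile $\mathbf L$ and scale $t_0\alpha_n^{(1)}$. By \eqref{bessel}, all the other terms of the decomposition vanish and $E(u_n)\to1=E_\infty$. The last assertion of Theorem \ref{energy}(i) gives alternative (2).\qed

\section{Appendix}

\subsection{Appendix A: Comments on optimality}

Definition \ref{ortho} makes sense for $p=1$ and $p=\infty$. For $p=1$ the target $\cL$ is to be read as $L^\infty$.

\begin{prop}
Let $1\le p,\nu\le\infty$, with $\nu=\infty$ or $p\in\{1,\infty\}$. There are $c>0$ and a bounded sequence $(u_n)$ in $B^{d/\nu}_{\nu,p}\cap L^q$ such that $u_n(\cdot+y_n)\to0$ in $\cD'$ for every core $\ul y$, and
$$\liminf_{n\to\infty}\Big\|u_n-\sum_{j=1}^\ell g_n^{(j)}\Big\|_\cL\ge c$$
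for every finite family of elementary concentrations. This holds even when $\theta=0$.
\end{prop}

\begin{proof}
Let $0\le\zeta\in\cD(B(0,1))$ equal one on $B(0,\frac12)$.

If $\nu=\infty$ and $1<p<\infty$, take $u_n(x)=\zeta(x)\cos(nx_1)$. This sequence is bounded in $B^0_{\infty,1}$ and stays away from zero in $L^1(B(0,1))$, whereas elementary concentrations tend to zero in $L^1$.

If $p=1$, take $u_n(x)=\zeta(nx)$, which is bounded in $B^d_{1,1}$. The profiles are now uniformly continuous. Since $z\mapsto\log|z-nx_n|-\log\max(1,n|x_n|)$ is bounded in $L^1(B(0,2))$, each $g_n(z/n)$ differs from a constant by a function tending to zero in measure on $B(0,2)$. As $\zeta$ takes the values $0$ and $1$ on open subsets of this ball, the claim holds with $c=\frac12$.

If $p=\infty$, take
$$u_n(x)=\sum_{k=n+1}^{2n}\ \sum_{4^k<i\le2\cdot4^k}\zeta\big(2^i(x-4ke_1)\big).$$
There is at most one atom for each dyadic size, so $(u_n)$ is bounded in $B^d_{1,\infty}$ by the atomic characterization of Besov spaces \cite{Tri}. It tends to zero in $L^q$. The block of index $k$ equals $4^k$ on a ball of radius $2^{-2\cdot4^k-1}$, so its norm in $\cL$ is bounded from below. An elementary concentration is supported in a unit ball, which meets at most one block. For $n>\ell$, one block is left untouched.
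\end{proof}

We turn to finer targets. Let $v^\sharp$ be the nonincreasing rearrangement of $|v|$ on $]0,\infty[$, and set for $p\le\rho<\infty$
$$\|v\|_{(\rho)}=\Big(\int_1^\infty\Big(\frac{v^\sharp(\e^{-d\tau})}{\tau^{1/p'}}\Big)^\rho\,\frac{d\tau}\tau\Big)^{1/\rho}.$$
These are the local Lorentz--Zygmund quasinorms, and $\rho=p$ corresponds to the Brezis--Wainger space \cite{BW}. For $d=p=2$, the following statement and the idea of its proof are in \cite{AT}.

\begin{prop}
In Theorem \ref{energy}{\rm(i)}, $\lim_\ell\limsup_n\|\wt\rr_n^{(\ell)}\|_{(\rho)}=0$ for every $\rho>p$. This fails in general for $\rho=p$.
\end{prop}

\begin{proof}
By \eqref{up} and \eqref{PP}, $v^\sharp(\e^{-d\tau})\lesssim\|v\|_W+\int_0^\tau h_v$. Hardy's inequality then gives $\|v\|_{(p)}\lesssim\|v\|_W$. By Chebyshev's inequality, $v^\sharp(\e^{-d\tau})\lesssim\tau^{1/p'}\|v\|_\cL$ for $\tau\ge1$. Hence
$$\|v\|_{(\rho)}\lesssim\|v\|_W^{p/\rho}\,\|v\|_\cL^{1-p/\rho}.$$
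We have $\lim_n\|\wt v_n^{(\ell)}\|_W\le\sup_n\|u_n\|_W$, so that $\limsup_n\|\wt\rr_n^{(\ell)}\|_W$ is bounded independently of $\ell$. It suffices to apply \eqref{rest} with a function $\phi$ for which $\theta=0$.

For $\rho=p$, consider the sum of $N$ regularized concentrations with core $0$, pairwise orthogonal scales and profile $N^{-1/p}\mathbf L$. Its energy tends to $c_0$ by \eqref{additive}, and its norm in $\cL$ tends to $d^{-1/p'}N^{-1/p}$ by Proposition \ref{sum}. For large $n$, each interval $[2\alpha_n^{(j)},3\alpha_n^{(j)}]$ contributes at least $c/N$ to $\|\cdot\|_{(p)}^p$, with $c>0$ independent of $N$. Letting $N=N(n)\to\infty$ slowly, we obtain a bounded sequence in $W$ which tends to zero in $\cL$ but not for $\|\cdot\|_{(p)}$. By \eqref{exact} all its profiles are null, so it coincides with its remainders.
\end{proof}

Let us finally check that the energy identity fails for $p\ne2$. Define $\psi_k\in\cP$ by
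$$\psi_k'(t)=\mathbf 1_{[0,1]}(t)\big(1+\operatorname{sign}\sin(2\pi kt)\big).$$
Then $[\psi_k-\mathbf L]\le k^{-1/p}$, $\|\psi_k'\|_{L^p}^p=2^{p-1}$ and $\|\psi_k'-\mathbf L'\|_{L^p}=1$. Fix a couple, and let $u_n$ and $\wt f_n$ be the regularized concentrations with profiles $\psi_{k(n)}$ and $\mathbf L$. If $k(n)\to\infty$ slowly enough, Proposition \ref{sum} and Lemma \ref{one} give $u_n-\wt f_n\to0$ in $\cL$, while
$$E(u_n)\to2^{p-1}c_0,\qquad E(\wt f_n)+E(u_n-\wt f_n)\to2c_0 .$$

\subsection{Appendix B: Proof of Proposition \ref{sum}}

Let $v_n=\sum_jg_n^{(j)}$. By Lemma \ref{elem}, its trace along the $j$-th couple is $\Psi_j=\sum_i\psi^{(i)}(\cdot\wedge a_{ij})$. Proposition \ref{level}(ii) gives
$$\liminf_{n\to\infty}\|v_n\|_\cL\ge d^{-1/p'}\max_j[\Psi_j].$$

For the reverse inequality we argue as at the beginning of the proof of Proposition \ref{extract}. Along a subsequence there is a couple, having a contact $a_i$ with the $i$-th couple for each $i$, along which the trace $\Psi=\sum_i\psi^{(i)}(\cdot\wedge a_i)$ of $v$ satisfies $[\Psi]=A(v)$. Choose $j$ so that $a_j$ is maximal. By the triangle inequality, each of the three contacts between three couples is at least the minimum of the other two. Hence $a_i=a_j\wedge a_{ij}$ for every $i$. It follows that $\Psi=\Psi_j(\cdot\wedge a_j)$, and so $A(v)\le[\Psi_j]$.

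Let $\lambda>d^{-1/p'}\max_j[\Psi_j]$. Since $v_n\to0$ in $L^q$ and $\phi(t/\lambda)\le C_Mt^q$ on $[0,M]$, Proposition \ref{level}(i) shows that $\int\phi(|v_n|/\lambda)\,dx\to0$. Thus $\limsup_n\|v_n\|_\cL\le\lambda$.\qed

\subsection{Appendix C: Besov spaces and regularization}

We verify \eqref{Y1}--\eqref{PP}. We refer to \cite{BCD} for the dyadic blocks $\Delta_j$, the description of $Y$ by differences, the Fatou property and Bernstein's inequality. The latter states that $\|f\|_{L^\infty}\lesssim\e^{d\tau/\nu}\|f\|_{L^\nu}$ when $\widehat f$ is supported in a ball of radius $C\e^\tau$.

Since $\int\chi=1$ and $\int\nabla\chi=0$,
\begin{align*}
S_\tau v-v&=\int\chi(z)\big(v(\cdot-\e^{-\tau}z)-v\big)\,dz,\\
\nabla S_\tau v&=\e^\tau\int\nabla\chi(z)\big(v(\cdot-\e^{-\tau}z)-v\big)\,dz .
\end{align*}
Minkowski's inequality gives \eqref{Y1} and $\|\nabla S_\tau v\|_{L^\nu}\lesssim\e^{\tau-d\tau/\nu}\|v\|_Y$. As $\|S_\tau v\|_{L^\nu}\lesssim\|v\|_{L^\nu}$, Bernstein's inequality gives \eqref{Y2}.

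The operator $\partial_\tau S_\tau$ is the convolution with an $L^1$-normalized dilate of a Schwartz function whose spectrum lies in an annulus. Hence $h_u(\tau)\lesssim\e^{d\tau/\nu}\|u\|_{L^\nu}$ for $\tau\le0$, and
$$h_u(\tau)\lesssim\sum_{|j-\tau/\log2|\le C}2^{jd/\nu}\|\Delta_ju\|_{L^\nu}\qquad\text{for }\tau\ge0 .$$
This proves the second inequality in \eqref{PP}.

The first one is the Plancherel--P\'olya inequality. For a suitable constant $C_1$, the function $f=\partial_\tau S_\tau u$ satisfies $f=S_{\tau+C_1}f$. By H\"older's inequality,
$$|f(z_i)|^\nu\lesssim\e^{d\tau}\int_{\R^d}\frac{|f(y)|^\nu}{(1+\e^\tau|y-z_i|)^{d+1}}\,dy .$$
It remains to sum over $i$, since $\sum_i(1+\e^\tau|y-z_i|)^{-d-1}\lesssim1$ when the points are at mutual distances at least $\e^{-\tau}$.

\end{document}
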